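\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ext}{{\operatorname{ext}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inner}[2]{( #1 \,|\, #2 )}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\div}{\operatorname{div}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

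\begin{document}

\title[Energy decay in magnetoelasticity]{Optimal energy decay in linear magnetoelasticity via closure relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear system of magnetoelasticity on a bounded domain in $\bbR^3$, with a constant exterior field and an arbitrary bounded and coercive resistivity. By means of a closure relation we reduce its long-term behaviour to an inequality for the Lam\'e system in which the resistivity no longer occurs.

We deduce that the energy of classical solutions decays polynomially on every Lipschitz domain, and at least like $1/t$ on every smooth domain. No assumption on rays or on the order of contact of the boundary with its tangents is needed. The rate $1/t$ is optimal, even among smooth convex bodies of revolution.
\end{abstract}

\maketitle

\section{Introduction}

When a conservative equation is damped only through its coupling to a diffusive one, exponential stability often fails, and one asks instead how fast the classical solutions decay. The generator of such a system can frequently be written as $A_S=A_{11}+A_{12}SA_{21}$, so that it arises from a conservative block operator $A_\ext$ through a \emph{closure relation} with a coercive operator $S$. Gl\"uck, Jacob, Meyer, Wyss and Zwart \cite{GJMWZ} observed that approximate eigenvectors of $A_S$ on the imaginary axis are then almost annihilated by $A_{21}$, whatever $S$ is. They derived spectral inclusions and criteria for exponential and strong stability from this. Here we use their observation to obtain decay rates for a system that they do not treat.

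The system describes a conducting elastic body $\Omega\subseteq\bbR^3$ in a constant magnetic field $B\ne0$. The displacement $u$ and the induced field $h$ satisfy
\begin{equation}\label{eq:system}
\begin{aligned}
 u_{tt}-\Delta u-\kappa\nabla\div u&=\curl h\times B &&\text{in }\Omega,\\
 h_t+\curl(S\curl h)&=\curl(u_t\times B),\quad \div h=0 &&\text{in }\Omega,\\
 u=0,\quad h\cdot\mathbf n&=0,\quad \mathbf n\times S\curl h=0 &&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\mathbf n$ is the outer normal and $S$ is the resistivity. Units are chosen such that shear waves have speed $1$. Pressure waves have speed $\sqrt{1+\kappa}$, and we assume $\kappa>-1$ and $\kappa\neq0$. The energy is
\[
 E(t)=\frac12\int_\Omega |u_t|^2+|\nabla u|^2+\kappa|\div u|^2+|h|^2 .
\]

For constant scalar $S$ and smooth simply connected $\Omega$, Perla Menzala and Zuazua \cite{PZ} proved that $E(t)\to0$; their method gives no rate. Polynomial rates on special domains were found by Mu\~noz Rivera and Racke \cite{MR} in two dimensions and by Mu\~noz Rivera and Santos \cite{MS} in three. The latter obtain $E(t)=O(1/t)$ for data with finite energy of order seven.

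The strongest results known to us are due to Duyckaerts \cite{Du}, who adapted the microlocal approach to thermoelasticity of \cite{LZ}. He assumes that $\partial\Omega$ is smooth and has no contact of infinite order with its tangents, and he characterizes exponential decay by the absence of arbitrarily long \emph{$B$-resistant rays}. For data in the domain of the generator he proves $E(t)=O(1/t)$ if no such ray stays in the boundary forever. Otherwise he obtains $E(t)=O(t^{-1/K})$, where $K\ge2$ is an order of contact along these rays. This bound is $t^{-1/2}$ for a ball, and it degenerates as $K\to\infty$. It was thus left open whether the decay is polynomial on every domain, and whether a single rate is valid for all smooth ones.

We answer both questions. For data in the domain of the generator, and for every bounded and coercive $S$, we show the following.
\begin{enumerate}[label=(\alph*)]
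\item On every bounded Lipschitz domain the energy decays polynomially (Theorem~\ref{thm:lipschitz}).
\item On every bounded smooth domain $E(t)=O(1/t)$ (Theorem~\ref{thm:smooth}).
\item For $\kappa>0$, the rate in (b) is attained on some smooth convex domains (Theorem~\ref{thm:lower} and Example~\ref{exa:lower}).
\end{enumerate}

Plane waves illustrate the mechanism. Let $B$ be vertical. An elastic plane wave $y$ satisfies $\curl(y\times B)=0$, and hence induces no field, in exactly two cases: it is a shear wave travelling horizontally, or a pressure wave travelling vertically. We show by differential identities, rather than by propagation along rays, that every weakly damped vibration is close to the sum of a vertically constant function and \emph{one} standing plane pressure wave. The boundary condition then has to exclude only a two-dimensional family of waves.

Section~\ref{sec:setting} contains the setting, and Section~\ref{sec:approx} reduces resolvent estimates to the Lam\'e system. The splitting just described is derived in Section~\ref{sec:lame}. Lipschitz domains, smooth domains and lower bounds are treated in Sections~\ref{sec:lipschitz}, \ref{sec:smooth} and~\ref{sec:lower}, respectively.

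\section{Operator theoretic setting}\label{sec:setting}

Throughout, $\Omega\subseteq\bbR^3$ is a bounded connected Lipschitz domain with boundary $\Gamma$. The norm and inner product of $L^2(\Omega)$ are $\norm{\cdot}$ and $\inner{\cdot}{\cdot}$, also for vector fields. We write $x=(x',x_3)$ and $y=(y',y_3)$, and $\nabla'$, $\div'$, $\Delta'$ act in $x'$. After a rotation, $B=\beta e_3$ with $\beta\ne0$. The operator $S$ is bounded on $L^2(\Omega)^3$ and satisfies
\[
 \re\inner{Sp}{p}\ge\nu\norm p^2
\]
for some $\nu>0$ and all $p$. This includes measurable anisotropic resistivities and Hall terms. Constants $C,c>0$ may depend on $\Omega,\kappa,\beta,S$, but not on the frequency $s$.

\subsection{The spaces}

Let $L=-\Delta-\kappa\nabla\div$ be the self-adjoint operator associated with the form $\norm{\nabla u}^2+\kappa\norm{\div u}^2$ on $H_0^1(\Omega)^3$. As $\kappa>-1$, this form is equivalent to $\norm{\nabla u}^2$, and we use $\norm{L^{1/2}u}$ as the norm of $H^1_0(\Omega)^3$. We put $c_L\coloneqq\sqrt{1+\kappa}$ and
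\[
 My\coloneqq\curl(y\times e_3)=(\partial_3y',-\div' y').
\]
Poincar\'e's inequality in the vertical direction gives
\begin{equation}\label{eq:poincare}
 \norm{y'}\le C\norm{My}\qquad\text{for }y\in H_0^1(\Omega)^3.
\end{equation}

Let $\calH$ be the orthogonal complement of the curl-free fields in $L^2(\Omega)^3$. If $\Omega$ is simply connected, $\calH$ consists of all $h$ with $\div h=0$ and $h\cdot\mathbf n=0$. In general, passing to $\calH$ removes a finite-dimensional space of equilibria of \eqref{eq:system}. The space $V\coloneqq\calH\cap H(\curl,\Omega)$ embeds compactly into $\calH$, and $\norm h\le C\norm{\curl h}$ on $V$. If $\Gamma$ is smooth, even $\norm h_{H^1}\le C\norm{\curl h}$ on $V$. For these facts see \cite{ABDG}. Note also that $\curl$ maps $H_0(\curl,\Omega)$ into $\calH$.

\subsection{The operators $A_\ext$ and $A_S$}

We work on $H_1\coloneqq H_0^1(\Omega)^3\times L^2(\Omega)^3\times\calH$ and $H_2\coloneqq L^2(\Omega)^3$, and write $z=(u,v,h)$ for elements of $H_1$.

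\begin{definition}
For $z\in\dom(L)\times H^1_0(\Omega)^3\times V$ and $p\in H_0(\curl,\Omega)$ set
\begin{gather*}
 A_{11}z\coloneqq(v,\,-Lu+\curl h\times B,\,\beta Mv),\\
 A_{21}z\coloneqq\curl h,\qquad A_{12}p\coloneqq(0,0,-\curl p).
\end{gather*}
On these domains we define
\[
 A_\ext\coloneqq\begin{pmatrix}A_{11}&A_{12}\\A_{21}&0\end{pmatrix},
 \qquad A_S\coloneqq A_{11}+A_{12}SA_{21}.
\]
In particular, $z\in\dom(A_S)$ requires $S\curl h\in H_0(\curl,\Omega)$.
\end{definition}

System \eqref{eq:system} is the equation $\dot z=A_Sz$ for $z=(u,u_t,h)$, and $E=\frac12\norm z^2_{H_1}$.

\begin{proposition}\label{prop:generation}
The operator $A_\ext$ is skew-adjoint. The operator $A_S$ generates a contractive $C_0$-semigroup, has compact resolvent, and satisfies
\begin{equation}\label{eq:dissipation}
 \nu\norm{\curl h}^2\le-\re\inner{A_Sz}{z}_{H_1}\le\norm{(\ui s-A_S)z}_{H_1}\norm z_{H_1}
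\end{equation}
for all $z\in\dom(A_S)$ and $s\in\bbR$.
\end{proposition}

\begin{proof}
Integration by parts shows that $A_\ext$ is skew-symmetric. To solve $(\pm1-A_\ext)(u,v,h,p)=F$, substitute $u=\pm(v+F_1)$ and $p=\pm(\curl h+F_4)$. This leaves a variational problem for $(v,h)\in H^1_0(\Omega)^3\times V$ whose form has the real part
\[
 \pm\big(\norm v^2+\norm{L^{1/2}v}^2+\norm h^2+\norm{\curl h}^2\big)
\]
on the diagonal. It is solvable by the Lax--Milgram lemma. The equation for $v$ gives $u\in\dom(L)$. The equation for $h$ holds trivially for curl-free test fields, hence for all test fields in $H(\curl,\Omega)$, and so $p\in H_0(\curl,\Omega)$. Thus $A_\ext$ is skew-adjoint.

By \cite[Theorem~2.2]{ZGM}, if $A_\ext$ generates a contraction semigroup and $S$ is bounded and coercive, then so does $A_S$. As in \cite[Lemma~3.1]{GJMWZ}, we lift $z$ to $\hat z=(z,SA_{21}z)$. Then $A_\ext\hat z=(A_Sz,A_{21}z)$, and therefore
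\[
 0=\re\inner{A_\ext\hat z}{\hat z}=\re\inner{A_Sz}{z}_{H_1}+\re\inner{A_{21}z}{SA_{21}z}.
\]
This proves \eqref{eq:dissipation}. Consequently the graph norm of $A_S$ dominates $\norm{\curl h}$, $\norm v_{H^1}$ and $\norm{Lu}$, so $\dom(A_S)$ embeds compactly into $H_1$.
\end{proof}

\section{Approximate eigenvectors of $A_S$}\label{sec:approx}

In this section we use \eqref{eq:dissipation} to eliminate both $h$ and $S$. For $s>0$ and $j\ge0$ put
\[
 \norm w_{j,s}\coloneqq\sum_{i=0}^js^{-i}\norm w_{H^i},\qquad
 \norm w_{-1,s}\coloneqq\sup\big\{|\inner w\varphi|:\varphi\in H_0^1,\ \norm\varphi_{1,s}\le1\big\}.
\]
For $s\ge2$ let $W_s$ be the span of the eigenfunctions of $L$ whose eigenvalue $\sigma^2$, with $\sigma>0$, satisfies $|\sigma-s|\le1$. The use of such wave packets is familiar from the theory of damped semigroups; see \cite{CPSST}.

\begin{theorem}[Reduction to the Lam\'e operator]\label{thm:reduction}
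Let $N\ge0$ and assume that
\begin{equation}\label{eq:hautus}
 \norm y\le Cs^N\big(\norm{(L-s^2)y}+\norm{My}_{-1,s}\big)
\end{equation}
for all large $s$ and all $y\in W_s$. Then
\[
 \norm z_{H_1}\le C|s|^{2N+2}\norm{(\ui s-A_S)z}_{H_1}
\]
for all $z\in\dom(A_S)$ and all real $s$ of large modulus.
\end{theorem}

\begin{proof}
Complex conjugation replaces $s$ by $-s$ and $S$ by an operator with the same bounds, so let $s\ge2$. Let $\norm z_{H_1}=1$, $F=(\ui s-A_S)z$ and $\varepsilon^2=\norm F_{H_1}$. We may assume $\varepsilon\le1$. By \eqref{eq:dissipation}, $\norm h+\norm{\curl h}\le C\varepsilon$. The three components of $F$ give
\begin{gather*}
 v=\ui su-F_1,\qquad (L-s^2)u=g+\ui sF_1,\\
 \beta Mv=\ui sh+\curl(S\curl h)-F_3,
\end{gather*}
where $g=F_2+\curl h\times B$. Hence $\norm g+\norm{L^{1/2}F_1}\le C\varepsilon$ and $\norm{Mv}_{-1,s}\le Cs\varepsilon$.

Let $\Pi$ be the orthogonal projection onto $W_s$, and set $y=\ui s\Pi u$ and $u_\perp=u-\Pi u$. Since $s\norm{\Pi F_1}\le2\norm{L^{1/2}F_1}$, we have $\norm{(L-s^2)y}\le Cs\varepsilon$. For eigenvalues $\sigma^2$ of $L$ with $|\sigma-s|>1$,
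\[
 \frac{\sigma+s}{|\sigma^2-s^2|}\le1
 \qquad\text{and}\qquad
 \frac{(\sigma+s)s}{\sigma|\sigma^2-s^2|}\le1+\frac1\sigma\le C .
\]
So the spectral theorem yields $\norm{L^{1/2}u_\perp}+s\norm{u_\perp}\le C\varepsilon$. In particular $\norm{v-y}\le C\varepsilon$. It follows that $\norm{My}_{-1,s}\le Cs\varepsilon$ and $1=\norm z_{H_1}\le C(\norm y+\varepsilon)$. Now \eqref{eq:hautus} gives $1\le Cs^{N+1}\varepsilon$.
\end{proof}

\section{The overdetermined Lam\'e system}\label{sec:lame}

We now analyze fields $y$ for which both $(L-s^2)y$ and $My$ are small. From here on $k\coloneqq s/c_L$.

\subsection{Splitting off a pressure wave}

The following lemma is local and involves no boundary condition. It is the place where $\kappa\ne0$ enters.

\begin{lemma}\label{lem:splitting}
Let $s>0$ and let $y$ be a smooth vector field on an open subset of $\bbR^3$. Put $m=My$, $f=(L-s^2)y$ and
\[
 \Theta\coloneqq\sum_{|\iota|\le3}s^{-|\iota|}\big(|\partial^\iota m|+s^{-1}|\partial^\iota f|\big).
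\]
Then $y_3=\alpha_+e^{\ui kx_3}+\alpha_-e^{-\ui kx_3}+G$ with smooth functions $\alpha_\pm$ and $G$ that satisfy, pointwise,
\begin{equation}\label{eq:splitting}
 |\nabla\alpha_\pm|+|\partial_3G|+s^{-1}|(\Delta'+s^2)G|\le C\Theta .
\end{equation}
The constant depends only on $\kappa$. If $y$ is smooth up to the boundary, so are $\alpha_\pm$ and $G$.
\end{lemma}

\begin{proof}
With $q=\div y$ we have
\begin{equation}\label{eq:lame}
 (\Delta+s^2)y+\kappa\nabla q=-f .
\end{equation}
Applying $M$ and $\div$ to this equation gives
\begin{equation}\label{eq:q}
 \kappa\,(\nabla'\partial_3q,-\Delta'q)=-(\Delta+s^2)m-Mf,
 \qquad(\Delta+k^2)q=-c_L^{-2}\div f .
\end{equation}
Hence $\nabla'\partial_3q$ and
\[
 w\coloneqq(\partial_3^2+k^2)q=-\Delta'q-c_L^{-2}\div f
\]
are bounded by $Cs^2\Theta$, and their first derivatives by $Cs^3\Theta$. From $k^2\nabla'q=\nabla'w-\partial_3(\nabla'\partial_3q)$ we obtain $|\nabla'q|\le Cs\Theta$. Now define
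\[
 \alpha_\pm\coloneqq-\frac{e^{\mp\ui kx_3}}{2k^2}(\partial_3q\pm\ui kq),
 \qquad G\coloneqq y_3+k^{-2}\partial_3q .
\]
These functions decompose $y_3$ as claimed, and $|\nabla'\alpha_\pm|\le C\Theta$. Since $\partial_3y_3=q+m_3$ and $s^2-k^2=\kappa k^2$, equations \eqref{eq:lame} and \eqref{eq:q} give
\begin{gather*}
 \partial_3\alpha_\pm=-\tfrac12k^{-2}e^{\mp\ui kx_3}w,\qquad
 \partial_3G=m_3+k^{-2}w,\\
 (\Delta+s^2)G=-f_3-s^{-2}\partial_3\div f .
\end{gather*}
The second identity also shows $|\partial_3^2G|\le Cs\Theta$, and \eqref{eq:splitting} follows.
\end{proof}

\subsection{A comparison argument}

By a \emph{standing wave} we mean a function $P(\tau)=a_+e^{\ui k\tau}+a_-e^{-\ui k\tau}$ with constants $a_\pm\in\bbC$. Dirichlet eigenfunctions of the form $P(x_3)+G(x')$ were studied by Zuazua \cite{Zu} and by Sweers and Zuazua \cite{SZ}. We claim no novelty for part (a) of the next lemma, nor for the idea of approaching it by comparison. What we need in addition is the quantitative part (b).

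\begin{lemma}\label{lem:comparison}
Let $O\subseteq\bbR^3$ be open, contain a ball of radius $r_0$, and lie in a ball of radius $R$. Let $s>0$, let $P$ be a standing wave, and let $G\in C^2(O)\cap C(\overline O)$ satisfy
\[
 |\partial_3G|+|(\Delta'+s^2)G|\le\varepsilon\ \text{ in }O,
 \qquad|G+P(x_3)|\le\varepsilon\ \text{ on }\partial O .
\]
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\varepsilon=0$, then $P=0$ and $G=0$.
\item If $s\ge s_0$, then $\sup|P|+\sup|G|\le Cs\varepsilon$. Here $s_0$ and $C$ depend only on $r_0$, $R$ and $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat real and imaginary parts separately, so let $P$ and $G$ be real. Integration along vertical chords of $O$ gives $|G|\le\sup|P|+\varepsilon'$ with $\varepsilon'=(1+2R)\varepsilon$. It thus suffices to normalize $\sup|P|=1$ and to show that $\varepsilon>0$, and that $\varepsilon\ge c/s$ in case (b).

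\emph{Choice of a slice:}
There is a height $\tau$ with $|P(\tau)|=1$ such that $D=\{x':(x',\tau)\in O\}$ contains a disc of some radius $r_1>0$. If $\varepsilon=0$, this follows from Rolle's theorem, because $P$ takes the same value at both ends of a vertical chord. In case (b) we can take $r_1=r_0/2$, because the extrema of $P$ are $\pi/k$ apart. After a change of sign, $P(\tau)=1$. The function $g=G(\cdot,\tau)$ then satisfies
\[
 |g|\le1+\varepsilon',\quad|(\Delta'+s^2)g|\le\varepsilon\ \text{ in }D,
 \qquad g\le-1+\varepsilon\ \text{ on }\partial D .
\]
After a translation, $r=|x'|$ lies in $[R,3R]$ on $\overline D$.

\emph{The barrier:}
For $0<\eta<\min\{s,1/(3R)\}$ put $T=\pi(s^2-\eta^2/4)^{-1/2}$ and $b=e^{-\eta T/4}$. The solution of
\[
 \psi''-\eta\psi'+s^2\psi=0,\qquad\psi(0)=-b,\quad\psi'(0)=0
\]
has $\psi'>0$ on $(0,T)$, $\psi'(T)=0$ and $\psi(T)=1/b$. We extend $\psi|_{[0,T]}$ by constants to a $C^1$-function on $\bbR$. Since $1-b$ is comparable to $\eta/s$, we can fix $\eta$ such that $b\ge1/2$ and $1-b<s^2r_1^2/16$. In case (b), $\eta$ can be chosen independently of $s$.

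Suppose that $\varepsilon\le c(1-b)$, where $c$ is small in terms of $R$ and $\min\{1,s\}$. Then $\varepsilon'\le1-b$, and the functions
\[
 \Phi_\rho\coloneqq\psi(\rho-r)-2\varepsilon/s^2\qquad(\rho\in\bbR)
\]
take values between $\Phi_-=-b-2\varepsilon/s^2>-1+\varepsilon$ and $\Phi_+=1/b-2\varepsilon/s^2>1+\varepsilon'$.

\emph{Contradiction:}
At every point where $g\le\Phi_-$ we have
\begin{equation}\label{eq:subharmonic}
 \Delta'g\ge-s^2g-\varepsilon\ge s^2/2 .
\end{equation}
If this held on all of $D$, then $g$ would oscillate by at least $s^2r_1^2/8$ on the disc, while its values lie in an interval of length $2(1-b)$. So $\max g>\Phi_-$. Hence there is a smallest $\rho$ such that $\Phi_\rho\ge g$ on $\overline D$, and equality holds at some point $x^*$. The bounds on $\Phi_\pm$ show that $x^*\in D$ and that $t^*=\rho-|x^*|<T$.

If $t^*>0$, we obtain at $x^*$ the contradiction
\[
 0\le(\Delta'+s^2)(\Phi_\rho-g)\le(\eta-1/r)\psi'(t^*)-\varepsilon<0 .
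\]
If $t^*\le0$, then $\nabla' g(x^*)=0$, and $g\le g(x^*)=\Phi_-$ on a half-disc centred at $x^*$. So $\Delta'g(x^*)\le0$, which contradicts \eqref{eq:subharmonic}. Therefore $\varepsilon>c(1-b)$, and both claims follow.
\end{proof}

\subsection{The imaginary axis}

Let $L_0=-\Delta-\kappa\partial_3^2$ be the scalar elliptic operator with Dirichlet boundary conditions, and let $d$ be the distance to $\Gamma$. The third component of \eqref{eq:lame} reads
\begin{equation}\label{eq:scalar}
 L_0y_3=s^2y_3+f_3-\kappa\partial_3m_3 .
\end{equation}
By the De Giorgi--Nash estimates up to the boundary \cite[Chapter~8]{GT}, there is $\theta\in(0,1]$ such that
\begin{equation}\label{eq:holder}
 |(L_0^{-1}g)(x)|\le C\norm g\,d(x)^\theta\qquad\text{for }g\in L^2(\Omega).
\end{equation}

For smooth simply connected domains, the next result follows from \cite{PZ} and \cite[Theorem~3.2]{GJMWZ}.

\begin{theorem}\label{thm:spectrum}
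The operator $A_S$ has no spectrum on $\ui\bbR$.
\end{theorem}

\begin{proof}
The resolvent is compact, so it suffices to consider $A_Sz=\ui sz$. By \eqref{eq:dissipation}, $h=0$. Hence $v=\ui su$, $Lu=s^2u$ and $Mv=0$. If $s=0$, this gives $z=0$.

Otherwise $Mu=0$, so $u'=0$ by \eqref{eq:poincare}. The function $u_3$ is smooth in $\Omega$, and by \eqref{eq:scalar} and \eqref{eq:holder} it extends continuously by $0$ to $\Gamma$. We apply Lemma~\ref{lem:splitting} at the frequency $|s|$. As $\Theta=0$ and $\Omega$ is connected, $\alpha_\pm$ are constant. Lemma~\ref{lem:comparison}(a) now shows that $u_3=0$.
\end{proof}

\begin{corollary}\label{cor:decay}
If \eqref{eq:hautus} holds for all large $s$ and all $y\in W_s$, then
\[
 \norm{(\ui s-A_S)^{-1}}\le C(1+|s|)^{2N+2}
 \quad\text{and}\quad
 \norm{e^{tA_S}A_S^{-1}}\le C(1+t)^{-1/(2N+2)}
\]
for all $s\in\bbR$ and $t\ge0$.
\end{corollary}

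\begin{proof}
The first bound follows from Theorems~\ref{thm:reduction} and~\ref{thm:spectrum}. For bounded semigroups on Hilbert spaces without imaginary spectrum, it is equivalent to the second by the Borichev--Tomilov theorem \cite[Theorem~2.4]{BT}.
\end{proof}

\section{Polynomial decay on Lipschitz domains}\label{sec:lipschitz}

On a Lipschitz domain we cannot differentiate up to the boundary, so we apply the previous section to a mollification of $y$. Put $\Omega_t=\{x\in\Omega:d(x)>t\}$. We first pass from a negative norm of $My$ to its $L^2$-norm. The weighted estimate in the proof follows an argument of Davies \cite{Da}.

\begin{lemma}\label{lem:weak-to-strong}
After decreasing $\theta$, we have $\norm{My}\le Cs^2\delta^{\theta/4}$ whenever $s\ge2$, $y\in W_s$, $\norm y=1$, $0<\delta\le1$ and $\norm{My}_{-1,s}\le\delta$.
\end{lemma}

\begin{proof}
For $\tau>0$ let $w=(d+\tau)^{-\theta}$, so that $|\nabla w|\le\theta w/d$ and $w\le C/d$. Expanding the form of $L$ gives
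\[
 \norm{L^{1/2}(wy)}^2=\re\inner{Ly}{w^2y}+\norm{\,|\nabla w|\,y}^2+\kappa\norm{\nabla w\cdot y}^2 .
\]
By Hardy's inequality $\norm{wy/d}\le C\norm{\nabla(wy)}$, the right-hand side is at most
\[
 C\norm{Ly}\norm{\nabla(wy)}+C\theta^2\norm{\nabla(wy)}^2 .
\]
For small $\theta$ we conclude that $\norm{w\nabla y}\le C\norm{Ly}\le Cs^2$. Letting $\tau\to0$, we see that $m=My$ satisfies $\norm m_{L^2(\Omega\setminus\Omega_{2t})}\le Ct^\theta s^2$.

For $0<t\le1$ choose $0\le\chi\le1$ with $\chi=1$ on $\Omega_{2t}$, $\chi=0$ outside $\Omega_t$ and $|\nabla\chi|\le1/t$. Interior elliptic regularity gives $\norm{\chi m}_{1,s}\le Ct^{-2}s^2$. Therefore
\[
 \norm m^2=\inner m{\chi m}+\inner m{(1-\chi)m}\le Ct^{-2}s^2\delta+Ct^{2\theta}s^4 .
\]
Take $t=\delta^{1/4}$.
\end{proof}

\begin{theorem}[Lipschitz domains]\label{thm:lipschitz}
There is $a>0$, depending only on $\Omega$ and $\kappa$, such that
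\[
 E(t)\le C(1+t)^{-a}\norm{A_Sz_0}_{H_1}^2
\]
for all $t\ge0$ and all initial data $z_0\in\dom(A_S)$.
\end{theorem}

\begin{proof}
We verify \eqref{eq:hautus} for some $N$. Let $s$ be large, let $y\in W_s$ with $\norm y=1$, and put $m=My$ and $f=(L-s^2)y$. Suppose that $\norm f+\norm m_{-1,s}\le\delta$ for some $\delta\in(0,1]$. We have to show that $\delta\ge cs^{-N}$. By Lemma~\ref{lem:weak-to-strong},
\[
 \norm m+\norm f\le\delta_1\coloneqq Cs^2\delta^{\theta/4}.
\]
Extend $y$ by zero and let $Y$ be its mollification at a scale $\ell\le1/s$. Set
\[
 \varepsilon\coloneqq s^2\ell^\theta+s\ell^{-9/2}\delta_1 .
\]

\emph{Interior estimate:}
On $\Omega_\ell$, the fields $MY$ and $(L-s^2)Y$ are the mollifications of $m$ and $f$. So Lemma~\ref{lem:splitting} applies to $Y$ on $\Omega_\ell$, with $\Theta\le C\ell^{-9/2}\delta_1$. A Lipschitz domain is a John domain. Hence there is $C_1>1$ such that all points in the closure of $O\coloneqq\Omega_{C_1\ell}$ can be joined to a fixed point by curves in $\Omega_\ell$ of bounded length. Thus $\alpha_\pm$ are constant on $\overline O$ up to $C\varepsilon$, and there is a standing wave $P$ with
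\[
 |Y_3-P(x_3)-G|+|\partial_3G|+|(\Delta'+s^2)G|\le C\varepsilon\qquad\text{on }\overline O .
\]

\emph{Boundary estimate:}
By \eqref{eq:scalar}, $y_3$ is the sum of $s^2L_0^{-1}y_3$ and a function of $L^2$-norm at most $C\delta_1$. So \eqref{eq:holder} yields
\[
 |Y_3|\le Cs^2\ell^\theta+C\ell^{-3/2}\delta_1\le C\varepsilon\qquad\text{on }\Omega\setminus O .
\]
In particular, $|G+P(x_3)|\le C\varepsilon$ on $\partial O$.

\emph{Conclusion:}
The set $O$ contains a fixed ball, so Lemma~\ref{lem:comparison}(b) gives $|Y_3|\le Cs\varepsilon$ on $\Omega$. Moreover $\norm{y-Y}\le C\ell s$, and $\norm{y'}\le C\delta_1$ by \eqref{eq:poincare}. Altogether,
\[
 1=\norm y\le Cs\varepsilon=Cs^3\ell^\theta+Cs^2\ell^{-9/2}\delta_1 .
\]
Choose $\ell=cs^{-3/\theta}$ with $c$ so small that the first summand is at most $1/2$. Then $\delta_1$, and hence $\delta$, is bounded below by a constant times a power of $1/s$, with an exponent that depends only on $\theta$. Corollary~\ref{cor:decay} gives the claim with $a=1/(N+1)$.
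\end{proof}

\section{The rate $1/t$ on smooth domains}\label{sec:smooth}

In this section $\Gamma$ is of class $C^\infty$, and we prove \eqref{eq:hautus} with $N=0$. Elliptic regularity and Weyl's law give
\begin{equation}\label{eq:window}
 \norm y_{j,s}\le C_j\norm y\quad\text{for }y\in W_s,
 \qquad\dim W_s\le Cs^3 .
\end{equation}

\subsection{Regularity of wave packets}

Interpolation with \eqref{eq:window} would bound higher norms of $My$ by $\norm{My}_{-1,s}$ only at the cost of a small power of $s$. To avoid this loss we use a standard fact about the elliptic region of the boundary, whose proof we include. Let $\Lambda=(-\Delta_\Gamma)^{1/2}$.

\begin{lemma}\label{lem:tangential}
There is $K_0>0$ with the following property. For every differential operator $Q$ with coefficients in $C^\infty(\overline\Omega)$ and all $j,J\ge0$,
\[
 \norm{\mathbf 1_{(2K_0s,\infty)}(\Lambda)(Qy)|_\Gamma}_{H^j(\Gamma)}\le Cs^{-J}\norm y
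 \qquad\text{for }s\ge2,\ y\in W_s .
\]
\end{lemma}

\begin{proof}
By the dimension bound in \eqref{eq:window} we may assume that $\norm y=1$ and $Ly=\sigma^2y$ with $\sigma\le2s$. Identify a collar of $\Gamma$ with $[0,r_0)\times\Gamma$. Call $\Psi=\zeta(r)\psi(\Lambda/s)$ a \emph{cut-off} if $\zeta\in C_c^\infty([0,r_0))$ and if $\psi$ is smooth, supported in $(K_0,\infty)$, and equal to $1$ near $+\infty$. It acts on each Cartesian component. For every cut-off $\Psi$ there is a cut-off $\tilde\Psi$ whose factors equal $1$ near the supports of $\zeta$ and $\psi$.

The operator $\psi(\Lambda/s)$ is a semiclassical pseudodifferential operator on $\Gamma$ with parameter $1/s$ and scalar symbol \cite[Theorem~14.9]{Zw}. By the symbolic calculus, $\Psi$ is bounded for each norm $\norm\cdot_{j,s}$, one has $\norm{[L,\Psi]w}\le Cs\norm w_{2,s}$, and $\Psi Q(1-\tilde\Psi)y=O(s^{-\infty})$ in every Sobolev norm.

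We have $\Psi y\in\dom(L)$ and $\norm{\nabla\Psi y}\ge cK_0s\norm{\Psi y}$. So for large $K_0$,
\[
 s^2\norm{\Psi y}^2\le\inner{(L-\sigma^2)\Psi y}{\Psi y}=\inner{[L,\Psi]y}{\Psi y},
\]
and hence $\norm{\Psi y}\le Cs^{-1}\norm{\tilde\Psi y}_{2,s}+O(s^{-\infty})$.

Suppose that $\norm{\Psi y}=O(s^{-a})$ for all cut-offs, as is true for $a=0$. Interpolation with \eqref{eq:window} gives $\norm{\tilde\Psi y}_{2,s}=O(s^{-a+1/2})$, so the same bound holds with $a+1/2$ in place of $a$. By induction and interpolation, $\Psi y=O(s^{-\infty})$ in every Sobolev norm. The same then holds for $\Psi Qy=\Psi Q\tilde\Psi y+O(s^{-\infty})$. Finally, choose $\zeta(0)=1$ and $\psi=1$ on $[2K_0,\infty)$ and take traces.
\end{proof}

\begin{proposition}\label{prop:regularity}
For $s\ge2$ and $y\in W_s$,
\[
 \norm{My}_{4,s}\le C\big(\norm{My}_{-1,s}+s^{-1}\norm{(L-s^2)y}+s^{-1}\norm y\big).
\]
\end{proposition}

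\begin{proof}
Let $m=My$ and $f=(L-s^2)y\in W_s$. From \eqref{eq:lame} and \eqref{eq:q} we get
\[
 (\Delta+k^2)(\Delta+s^2)m=M\big(\kappa c_L^{-2}\nabla\div f-(\Delta+k^2)f\big),
\]
so $\norm{\Delta^2m}\le Cs^4\norm m_{2,s}+Cs^3\norm f$ by \eqref{eq:window}. Lemma~\ref{lem:tangential} and the trace theorem give
\[
 \norm m_{H^{7/2}(\Gamma)}+\norm{\partial_{\mathbf n}m}_{H^{5/2}(\Gamma)}\le Cs^2\norm m_{H^2(\Omega)}+C\norm y .
\]
The a priori estimate for the Dirichlet problem for $\Delta^2$ now yields
\[
 s^{-4}\norm m_{H^4}\le C\big(\norm m_{2,s}+s^{-1}\norm f+s^{-1}\norm y\big).
\]
Interpolating the intermediate derivatives between $L^2$ and $H^4$, we obtain
\begin{equation}\label{eq:H4}
 \norm m_{4,s}\le C\big(\norm m+s^{-1}\norm f+s^{-1}\norm y\big).
\end{equation}

For small $\rho>0$ put $\chi=\min\{1,sd/\rho\}$. Then $\chi m\in H^1_0(\Omega)^3$ and $\norm{\chi m}_{1,s}\le C\rho^{-1}\norm m_{1,s}$. The trace inequality on the surfaces parallel to $\Gamma$ gives $\int_{\{d<\rho/s\}}|m|^2\le C\rho\norm m_{1,s}^2$. Hence
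\[
 \norm m^2\le C\rho^{-1}\norm m_{-1,s}\norm m_{1,s}+C\rho\norm m_{1,s}^2 .
\]
Thus $\norm m\le\eta\norm m_{1,s}+C_\eta\norm m_{-1,s}$ for each $\eta>0$. Insert this into \eqref{eq:H4} with $\eta$ small.
\end{proof}

\subsection{The decay rate}

At the boundary, a vertical pressure wave can be cancelled by a horizontal shear wave only for special slopes. A smooth closed surface has all slopes, and this replaces Lemma~\ref{lem:comparison} without any loss.

\begin{proposition}\label{prop:sharp}
For all large $s$ and all $y\in C^\infty(\overline\Omega)^3$ that vanish on $\Gamma$,
\[
 \norm y\le C\delta,\qquad\text{where }\ \delta\coloneqq\norm{My}_{3,s}+s^{-1}\norm{(L-s^2)y}_{3,s}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:poincare} we only need to estimate $y_3$. In Lemma~\ref{lem:splitting} we have $\norm\Theta\le C\delta$. Let $a_\pm$ be the mean values of $\alpha_\pm$, and let $P$ be the corresponding standing wave. The Poincar\'e--Wirtinger inequality gives $\norm{\alpha_\pm-a_\pm}_{H^1}\le C\delta$. Since $y_3=0$ on $\Gamma$, we obtain
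\begin{equation}\label{eq:PG}
\begin{aligned}
 \norm{y_3-P(x_3)-G}+\norm{G+P(x_3)}_{L^2(\Gamma)}&\le C\delta,\\
 \norm{\partial_3G}+s^{-1}\norm{(\Delta'+s^2)G}&\le C\delta .
\end{aligned}
\end{equation}

\emph{The pressure wave is small:}
Every unit vector $\omega$ occurs as an outer normal, namely at a maximum of $x\cdot\omega$ on $\overline\Omega$. So a part of $\Gamma$ is a graph $x_3=\gamma(x')$ over a disc $D$, with $\nabla'\gamma\ne0$ and $|\nabla'\gamma|\ne c_L$ on $\overline D$, such that
\[
 U\coloneqq\{x:x'\in D,\ \gamma(x')-\ell<x_3<\gamma(x')\}\subseteq\Omega
\]
for some $\ell>0$. Integration along vertical lines and \eqref{eq:PG} give $\norm{G+P\circ\gamma}_{L^2(U)}\le C\delta$.

Fix a real $\chi\in C_c^\infty(U)$ such that $\chi_1\coloneqq(c_L^2-|\nabla'\gamma|^2)\chi$ has integral $1$, and put $\Xi_\pm=\chi e^{\pm\ui k\gamma}$. Uniformly on $U$,
\[
 (\Delta'+s^2)\Xi_\pm=k^2\chi_1e^{\pm\ui k\gamma}+O(s).
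\]
Since $\inner G{(\Delta'+s^2)\Xi_\pm}=\inner{(\Delta'+s^2)G}{\Xi_\pm}$ has modulus at most $Cs\delta$, it follows that
\[
 \big|\inner{P\circ\gamma}{(\Delta'+s^2)\Xi_\pm}_{L^2(U)}\big|\le Cs^2\delta .
\]
On the other hand, $\int_U\chi_1e^{\mp2\ui k\gamma}=O(1/s)$ because $\nabla'\gamma\ne0$. So this inner product equals $k^2a_\pm+O(s)(|a_+|+|a_-|)$. For large $s$ we conclude that $|a_+|+|a_-|\le C\delta$.

\emph{The remaining part is small:}
Now \eqref{eq:PG} gives $\norm G_{L^2(\Gamma)}\le C\delta$. Integrating $\partial_3(x_3|G|^2)$ over $\Omega$ shows that
\[
 \norm G\le C\big(\norm{\partial_3G}+\norm G_{L^2(\Gamma)}\big)\le C\delta .
\]
Hence $\norm{y_3}\le C\delta$.
\end{proof}

\begin{theorem}[Smooth domains]\label{thm:smooth}
If $\Gamma$ is smooth, then $\norm{(\ui s-A_S)^{-1}}\le C(1+s^2)$ for all $s\in\bbR$. For every integer $j\ge1$ and all initial data $z_0\in\dom(A_S^j)$,
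\[
 E(t)\le\frac{C_j}{(1+t)^j}\norm{A_S^jz_0}_{H_1}^2\qquad(t\ge0).
\]
\end{theorem}

\begin{proof}
Let $y\in W_s$. Propositions~\ref{prop:sharp} and~\ref{prop:regularity}, together with \eqref{eq:window} for $(L-s^2)y$, give
\[
 \norm y\le C\big(\norm{My}_{-1,s}+s^{-1}\norm{(L-s^2)y}+s^{-1}\norm y\big).
\]
For large $s$ the last term can be absorbed, so \eqref{eq:hautus} holds with $N=0$. Now use Corollary~\ref{cor:decay} and $e^{tA_S}A_S^{-j}=(e^{(t/j)A_S}A_S^{-1})^j$.
\end{proof}

\section{Lower bounds for bodies of revolution}\label{sec:lower}

We finally show that Theorem~\ref{thm:smooth} is optimal. Assume that $\kappa>0$, as is the case for physical materials. Let $\Omega\subseteq\{|x'|<1\}$ be smooth and invariant under the rotations $R_\varphi$ about the $x_3$-axis. No symmetry of $S$ is required.

For $n\ge2$, the space
\[
 X_n\coloneqq\{y\in L^2(\Omega)^3:y(R_\varphi x)=e^{\ui n\varphi}R_\varphi y(x)\text{ for all }\varphi\}
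\]
reduces $L$, and $M$ maps its $H^1$-elements into $X_n$. Let $j_n$ be the first positive zero of the Bessel function $J_n$. Recall that $j_n>n$ and $j_n/n\to1$.

\begin{lemma}\label{lem:sector}
For all large $n$ and all $y\in X_n\cap H_0^1(\Omega)^3$,
\[
 c\norm{My}^2\le\norm{L^{1/2}y}^2-j_n^2\norm y^2 .
\]
\end{lemma}

\begin{proof}
Extend $y$ by zero and consider it on almost every horizontal unit disc $\mathbb D$. For the moment, norms refer to $\mathbb D$. The function $y_3$ has angular dependence $e^{\ui n\varphi}$, so $j_n\norm{y_3}\le\norm{\nabla'y_3}$.

Decompose $y'=\nabla'p+\nabla'^\perp\psi$ orthogonally, where $p\in H^1(\mathbb D)$ and $\psi\in H_0^1(\mathbb D)$ also have angular dependence $e^{\ui n\varphi}$. Then $n\norm p\le\norm{\nabla'p}$ and $j_n\norm\psi\le\norm{\nabla'\psi}$. Testing $y'$ against the two summands gives
\[
 n\norm{\nabla'p}\le\norm{\div'y'},\qquad j_n\norm{\nabla'\psi}\le\norm{\curl'y'},
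\]
where $\curl'y'=\partial_1y_2-\partial_2y_1$. Since $\norm{\nabla'y'}^2=\norm{\div'y'}^2+\norm{\curl'y'}^2$, we obtain
\[
 j_n^2\norm y^2\le\norm{\nabla'y}^2+(j_n^2/n^2-1)\norm{\div'y'}^2 .
\]
Integration over $x_3$ now yields, with norms on $\Omega$,
\[
 \norm{L^{1/2}y}^2-j_n^2\norm y^2\ge\norm{\partial_3y}^2+\kappa\norm{\div y}^2-(j_n^2/n^2-1)\norm{My}^2 .
\]
As $\kappa>0$, the first two terms on the right dominate $c\norm{My}^2$. The last one is absorbed for large $n$.
\end{proof}

Write $Z(\rho,\ell)=\{|x'|<1-\rho,\ |x_3|<\ell\}$.

\begin{theorem}[Optimality]\label{thm:lower}
Under the assumptions of this section the following holds for all large $t$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $Z(0,\ell)\subseteq\Omega$ for some $\ell>0$, then $\norm{e^{tA_S}A_S^{-1}}\ge ct^{-1/2}$.
\item If $K\ge2$ and $Z(\ell^K,\ell)\subseteq\Omega$ for all small $\ell>0$, then $\norm{e^{tA_S}A_S^{-1}}\ge ct^{-1/2-1/K}$.
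\end{enumerate}
\end{theorem}

\begin{proof}
Put $\mu=2$ in case (a) and $\mu=2K/(K+2)$ in case (b). Let $\sigma^2$ be the lowest eigenvalue of $L$ on $X_n$, and let $y$ be a normalized eigenfunction.

\emph{The eigenfunction is weakly damped:}
If $Z(\rho,\ell)\subseteq\Omega$, we use on this cylinder the trial field
\[
 J_n\Big(\frac{j_n|x'|}{1-\rho}\Big)e^{\ui n\varphi}\cos\Big(\frac{\pi x_3}{2\ell}\Big)e_3 ,
\]
extended by zero. It shows that $\sigma^2\le j_n^2(1-\rho)^{-2}+C\ell^{-2}$. In case (a) take $\rho=0$. In case (b) take $\ell=n^{-2/(K+2)}$ and $\rho=\ell^K$. In both cases $\sigma^2\le j_n^2+Cn^{2-\mu}$, so $\norm{My}^2\le Cn^{2-\mu}$ by Lemma~\ref{lem:sector}.

The Cartesian components of $My$ contain only the angular frequencies $n-1$, $n$ and $n+1$. Hence, for all $h\in V$,
\begin{equation}\label{eq:weak-coupling}
 |\inner h{My}|\le\frac{\norm{\nabla h}\norm{My}}{n-1}\le Cn^{-\mu/2}\norm{\curl h}.
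\end{equation}

\emph{The corresponding solution decays slowly:}
The vector $z_0=(y/(\ui\sigma),y,0)$ lies in $\dom(A_S)$ and satisfies $\norm{z_0}_{H_1}^2=2$ and $\norm{A_Sz_0}_{H_1}\le Cn$. For $z(t)=e^{tA_S}z_0=(u,v,h)(t)$ we compute
\[
 \frac{\mathrm d}{\mathrm dt}\Big(e^{-\ui\sigma t}\inner{z(t)}{z_0}_{H_1}\Big)=-\beta e^{-\ui\sigma t}\inner{h(t)}{My}.
\]
By \eqref{eq:dissipation}, $\int_0^\infty\norm{\curl h(t)}^2\,\mathrm dt\le1/\nu$. So \eqref{eq:weak-coupling} and the Cauchy--Schwarz inequality give
\[
 |\inner{z(t)}{z_0}_{H_1}|\ge2-C(tn^{-\mu})^{1/2}.
\]
For large $t$ we can choose $n$ comparable to $t^{1/\mu}$ such that the right-hand side is at least $1$. Then
\[
 \norm{e^{tA_S}A_S^{-1}}\ge\frac{\norm{z(t)}_{H_1}}{\norm{A_Sz_0}_{H_1}}\ge\frac cn\ge ct^{-1/\mu}. \qedhere
\]
\end{proof}

\begin{example}\label{exa:lower}
Let $\Omega=\{|x'|^2+\psi(x_3)<1\}$, where $\psi\ge0$ is smooth, convex and even, and $\psi\ne0$.

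If $\psi$ vanishes near $0$, then $\Omega$ is a smooth convex body with a cylindrical part. By Theorems~\ref{thm:smooth} and~\ref{thm:lower}(a), the supremum of $E(t)$ over all data with $\norm{A_Sz_0}_{H_1}\le1$ lies between $c/t$ and $C/t$ for large $t$.

If $\psi(x_3)=x_3^K$ with $K$ even, the same supremum lies between $ct^{-1-2/K}$ and $C/t$. So no exponent larger than $1$ is valid for all convex domains with analytic boundary either.
\end{example}

We end with the limitations of these results.

\begin{remark}
The assumption $\kappa\ne0$ is necessary. For $\kappa=0$, every scalar Dirichlet eigenfunction $\phi$ of the Laplacian gives an undamped mode $\phi e_3$.

The rate $1/t$ is optimal as a statement about all smooth domains, but particular domains can do better; by \cite{Du}, some are even exponentially stable. We have not determined the exact rate for the domains with $\psi(x_3)=x_3^K$. The exponent that our proof gives in Theorem~\ref{thm:lipschitz} is small and depends on the domain, and we do not know whether the rate $1/t$ holds on all Lipschitz domains.
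\end{remark}

\end{document}
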